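\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title[Hydrodynamic limit to curved rarefaction waves]{Hydrodynamic limit of the Boltzmann equation to curved rarefaction waves and weak discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
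We prove the hydrodynamic limit of the hard sphere Boltzmann equation in $\R^3$ to centered rarefaction waves with curved fronts, for well-prepared data. More generally, the limit may be a bounded non-vacuum solution of the compressible Euler system that is continuous for $t>0$ and smooth between finitely many separated characteristic surfaces, with gradient $O(1/t)$. No symmetry or smallness is assumed, and the temperature ratio is arbitrary. The convergence is uniform away from $t=0$, at an algebraic rate. The main step shows that such a flow is a limit of classical Euler solutions with the same type of gradient bound. Each front is replaced by a thin layer whose profile has zero excess mass. This condition is propagated in time, and it removes the leading wave that the layer would radiate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

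\subsection{Introduction}
A gas of hard spheres with Knudsen number $\ep>0$ is described by the Boltzmann equation
\begin{equation}\label{B}
DF=\frac1\ep Q(F,F),\qquad D:=\pa_t+v\cdot\nabla_x,\qquad x,v\in\R^3 .
\end{equation}
The collision operator is
\begin{align*}
Q(F,G)&=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,\big\{F(v_*')G(v')-F(v_*)G(v)\big\}\,d\omega\,dv_*\\
&=:Q^+(F,G)-Q^-(F,G),
\end{align*}
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. We write $Q_s(F,G)=Q(F,G)+Q(G,F)$, and define $Q_s^+$ in the same way.

As $\ep\to0$, one expects solutions of \eqref{B} to follow the compressible Euler system. For smooth Euler flows this was proved by Nishida \cite{Ni}, Caflisch \cite{Ca} and Ukai--Asano \cite{UA}; see also Guo--Jang--Jiang \cite{GJJ}. For non-smooth flows there is an extensive theory in one space variable. It covers shocks \cite{Yu}, rarefaction waves \cite{XZ}, contact discontinuities \cite{HWY} and composite Riemann solutions \cite{HWWY,CKK}; see also the preprint \cite{GD}. In three space variables, Wang--Wang--Zhou \cite{WWZ} treated a planar rarefaction wave whose end temperatures differ by a factor less than two. The remainder there depends on all three variables, but the limit flow depends only on $x_1/t$.

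When the initial jump lies on a curved surface, or varies along it, the rarefaction fan is bounded by curved characteristic surfaces, across which the gradient jumps. The existence of such fans was posed as a problem by Majda \cite{Ma}. They have been studied by Alinhac \cite{Al}, Luo--Yu \cite{LY1,LY2} and Jia--Luo \cite{JL}. Continuous waves with gradient jumps were studied by M\'etivier \cite{Me}. As far as we know, it has remained open whether these flows are limits of Boltzmann solutions. In the planar case one first replaces the fan by an explicit smooth solution built from the Burgers equation. No such formula exists for a curved fan, and the Euler system is not well posed in the Lipschitz class in several dimensions. We give a positive answer for well-prepared data.

\subsection{Hilbert expansion}
For $U=(\rho,u,\theta)$ in $\mathcal O=\{\rho>0,\ \theta>0\}\subset\R^5$, let
\[
M_U(v)=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)},\qquad \cL_UF=-Q_s(M_U,F).
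\]
The formal series $\sum_k\ep^kF_k$ with $F_0=M_U$ solves \eqref{B} if
\begin{equation}\label{H}
\cL_UF_{k+1}=-DF_k+\sum_{i+j=k+1,\ i,j\ge1}Q(F_i,F_j),\qquad k\ge0 .
\end{equation}
The right side must have vanishing \emph{moments}, by which we mean its integrals against $\Psi=(1,v,|v|^2/2)$. For $k=0$ this condition is the Euler system
\begin{equation}\label{E}
\begin{cases}
\pa_t\rho+\operatorname{div}(\rho u)=0,\\
\pa_tu+u\cdot\nabla u+\rho^{-1}\nabla(\rho\theta)=0,\\
\pa_t\theta+u\cdot\nabla\theta+\frac23\theta\operatorname{div}u=0 .
\end{cases}
\end{equation}
We write it as $\cE(U):=\pa_tU+\sum_jA^j(U)\pa_jU=0$. It is symmetrized by
\[
S(U)=\operatorname{diag}\big(\theta/\rho,\ \rho,\ \rho,\ \rho,\ 3\rho/(2\theta)\big).
\]
For $\zeta\ne0$, the eigenvalues $u\cdot\zeta$ and $u\cdot\zeta\pm\sqrt{5\theta/3}\,|\zeta|$ of $A(U,\zeta)=\sum_j\zeta_jA^j(U)$ have constant multiplicity.

\subsection{Curved rarefaction waves and weak discontinuities}
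Below, $\pa$ stands for derivatives in $(t,x)$.

\begin{definition}\label{def}
A \emph{shock-free piecewise smooth flow} is a locally Lipschitz solution $U$ of \eqref{E} on $(0,T]\times\R^3$, with range relatively compact in $\mathcal O$, for which there are closed smooth hypersurfaces $\Sigma_1,\dots,\Sigma_J$ (the \emph{fronts}) and a constant $K\ge1$ with the following properties.
\begin{enumerate}
\item[(H1)] The tubes $\{\operatorname{dist}(x,\Sigma_j(t))<t/K\}$ are disjoint. On the $j$-th tube there is a smooth signed distance $d_j(t,x)$ to the time slice $\Sigma_j(t)$.
\item[(H2)] On $\Sigma_j$ one has $\pa_td_j+\lambda_j(U,\nabla d_j)=0$, where $\lambda_j$ is one of the eigenvalues above.
\item[(H3)] $U$ is smooth off the fronts, and up to each front from both sides. Moreover,
\[
|\pa U|\le K/t,\qquad |\pa d_j|\le K,\qquad |\pa^2d_j|\le K/t,
\]
and each higher derivative of $U$ or $d_j$ is bounded by a constant times a negative power of $t$.
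\end{enumerate}
\end{definition}

The main example is a \emph{centered configuration}. Let $\Gamma$ be a smooth compact or periodic surface, with tubular coordinates $(y,r)$. Suppose that the fronts are characteristic graphs $r=\phi_j(t,y)$, smooth up to $t=0$, with
\[
\phi_j=0,\qquad \pa_t\phi_1<\dots<\pa_t\phi_J\qquad\text{at }t=0 .
\]
Suppose that the solution is continuous for $t>0$, stays in a compact subset of $\mathcal O$, and has bounded derivatives in the two outer regions. Between consecutive fronts, suppose that it is a smooth function of $t$, $y$ and $(r-\phi_j)/(\phi_{j+1}-\phi_j)\in[0,1]$, up to $t=0$. Then (H1)--(H3) hold for small $T$, with $|\pa^\alpha U|\le C_\alpha t^{-|\alpha|}$. A single rarefaction wave has $J=2$, and two opposite waves have $J=4$. A further front may carry jumps of the entropy gradient and the vorticity. Solutions of this type, with finite regularity, are the subject of \cite{Al,LY2,JL}. Those existence results are not used in our proofs.

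\subsection{Main results}
Fix a shock-free piecewise smooth flow $U$. Fix also a compact convex set $\cV\subset\mathcal O$ whose interior contains the closure of the range of $U$.

\begin{theorem}[Approximation by classical solutions]\label{thmE}
For all small $\sigma>0$ there is a smooth solution $U^\sigma:[\sigma,T]\times\R^3\to\cV$ of \eqref{E} such that
\begin{equation}\label{Us}
|U^\sigma-U|\le\sigma,\qquad |\pa U^\sigma|\le C/t,\qquad |\pa^\alpha U^\sigma|\le\sigma^{-C_\alpha}\quad\text{for all }\alpha .
\end{equation}
The constants $C$ and $C_\alpha$ do not depend on $\sigma$.
\end{theorem}

\begin{remark}
The proof uses only symmetrizability and constant multiplicity. It applies to every hyperbolic system on $\R^3$ with these two properties.
\end{remark}

Choose any $\theta_*>\max_\cV\theta$, and put
\[
\mu(v)=e^{-|v|^2/(2\theta_*)},\qquad |F|_k^2=\int_{\R^3}\jv^kF^2\mu^{-1}\,dv,\qquad \jv=(1+|v|^2)^{1/2}.
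\]

\begin{theorem}[Hydrodynamic limit]\label{thmB}
Let $0<T_1<T$. There are $\eta,\ep_0,C>0$ such that, for $0<\ep\le\ep_0$, equation \eqref{B} has a solution $F^\ep\ge0$ on $[0,T_1]\times\R^3\times\R^3$ with
\begin{equation}\label{rate}
\sup_{x\in\R^3}\big|F^\ep(t,x,\cdot)-M_{U(t,x)}\big|_0\le\frac{C\ep^\eta}{t+\ep^\eta},\qquad 0<t\le T_1 .
\end{equation}
Its initial value satisfies $\sup_x|F^\ep(0,x,\cdot)-M_{U(\ep^\eta,x)}|_0\le C\ep^\eta$. Every nonnegative initial datum within distance $\ep^{17}$ of $F^\ep(0)$, in the norm \eqref{in} below, also gives a nonnegative solution satisfying \eqref{rate}.
\end{theorem}

Since $|\cdot|_0$ controls all velocity moments, we obtain the following.

\begin{corollary}[Limit to curved rarefaction waves]
Let $U$ be a centered configuration of arbitrary strength, with discontinuous initial value $U_0$. Then $F^\ep(0)\to M_{U_0}$ in $L^1_{\rm loc}(\R^3_x;L^1_v)$. For each $\tau>0$, the density, velocity and temperature of $F^\ep$ converge to $U$ uniformly on $[\tau,T_1]\times\R^3$, at the rate $\ep^\eta$.
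\end{corollary}

\begin{remark}
The data are well prepared, as in \cite{Ca,WWZ}; we do not treat the $\ep$-independent datum $M_{U_0}$. The exponent $\eta$ depends on the flow and is not optimal. Shocks, vortex sheets and fronts that cross at positive times are not covered.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thmB} has finitely many steps, and each uses a fixed number of derivatives. It therefore suffices to assume (H3) up to a finite order that does not depend on the flow.
\end{remark}

We explain the main point. Suppose that a front is smoothed on a scale $\delta$. To bound the gradient of the exact solution with the smoothed data, the Sobolev inequality in $\R^3$ asks for an $L^2$ error much smaller than $\delta^{5/2}$. A plain mollification gives only $\delta^{3/2}$. We therefore insert a layer with three profiles, in the manner of geometric optics for pulses and internal waves \cite{AR,GR}. In general the second profile does not match the outer flow on both sides. It then radiates a wave of size $\delta^2$, which is too large.

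We show that this mismatch vanishes if the first profile has zero excess mass over the corner that it replaces, and that this property is conserved. Zero excess mass forces the profile to overshoot, and an overshoot could steepen into a shock. We prevent this by spreading it over a long interval. The construction is then local at each front, and its error is $\delta^{21/8}$ up to powers of $\sigma$.

The kinetic part uses two devices from \cite{WWZ}. One is to expand around an $\ep$-dependent smooth flow whose $O(1/t)$ gradient causes only polynomial losses. The other is to localize the $L^2$ estimate in space. We combine them with Caflisch's splitting of the remainder \cite{Ca}, which needs no restriction on the temperature ratio.

Section 2 collects the linear tools. Theorem \ref{thmE} is proved in Section 3 and Theorem \ref{thmB} in Section 4. The lemmas of Section 2 are proved in the Appendix.

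\medskip
\noindent{\bf Notations.} We take $\sigma\le1/2$. The constants $c,C>0$, including those in exponents, are independent of $\sigma,\delta,\ep$. A family of functions indexed by $\sigma$ is \emph{tame} if the functions and each of their derivatives are bounded by some $\sigma^{-C}$. The letter $\Omega$ denotes a unit cube, and $\|w\|_{H^s_{ul}}=\sup_\Omega\|w\|_{H^s(\Omega)}$. We use the weights $\varphi(x)=e^{-\langle x-x_0\rangle}$, $x_0\in\R^3$, which satisfy $|\nabla\varphi|\le\varphi$. The supremum over $x_0$ of the $\varphi$-weighted $H^s$ norm is equivalent to the $H^s_{ul}$ norm.

\section{Preliminaries}

All losses come from the bound $\exp\int_\sigma^TC\,dt/t\le\sigma^{-C'}$.

\begin{lemma}\label{ode}
On $[\sigma,T]$, a tame vector field with spatial gradient at most $C/t$ has a tame flow map and a tame inverse flow map, apart from the identity term. If $b'=Bb+f$, where $B$, $f$ and $b(\sigma)$ are tame in time and in some parameters and $|B|\le C/t$, then $b$ is tame.
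\end{lemma}

\begin{lemma}\label{hyp}
Let $T'\le T$, and let $U:[\sigma,T']\times\R^3\to\cV$ be smooth, with bounded derivatives and $|\pa U|\le C/t$.
\begin{enumerate}
\item[(i)] If $\pa_tw+\sum_jA^j(U)\pa_jw+Bw=f$ with $|B|\le C/t$, then
\[
\|w(t)\|_{L^2_{ul}}\le\sigma^{-C}\big(\|w(\sigma)\|_{L^2_{ul}}+\sup_t\|f\|_{L^2_{ul}}\big).
\]
If $U$, $B$, $f$ and $w(\sigma)$ are tame, then so is $w$.
\item[(ii)] If $\cE(U)=0$, then $\|U(t)\|_{H^s_{ul}}\le\sigma^{-C_s}\|U(\sigma)\|_{H^s_{ul}}$ for every integer $s\ge3$.
\end{enumerate}
\end{lemma}

We also use Kato's theorem \cite{Ka}: for $s\ge3$, system \eqref{E} is locally well posed in $H^s_{ul}$, and the solution continues as long as this norm is bounded and the values stay in a compact subset of $\mathcal O$.

Let $U\in\cV$ and $M=M_U$. Write $\cL_U=\nu-\cK$ and $\cK=\cK_+-\cK_-$, where
\[
\nu F=Q^-(M,F),\qquad \cK_+F=Q_s^+(M,F),\qquad \cK_-F=Q^-(F,M).
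\]
Let $\bP$ be the orthogonal projection of $L^2_v$ onto the span of $\sqrt M\,\Psi$. The following classical facts \cite{Gr,CIP} hold uniformly on $\cV$. First, $c\jv\le\nu\le C\jv$ and
\begin{equation}\label{gap}
\int M^{-1/2}\cL_U(\sqrt Mg)\,g\,dv\ge c\int\jv\,|(I-\bP)g|^2dv .
\end{equation}
Second, the operators $M^{-1/2}\cK_\pm M^{1/2}$ have kernels satisfying
\begin{equation}\label{ker}
0\le k_\pm(v,w)\le C(r+r^{-1})\exp\Big(-\frac{r^2}8-\frac{(|\bar v|^2-|\bar w|^2)^2}{8r^2}\Big),
\end{equation}
where $\bar v=(v-u)/\sqrt\theta$, $\bar w=(w-u)/\sqrt\theta$ and $r=|\bar v-\bar w|$.

\begin{lemma}\label{coll}
The operators $\cK_\pm$ are bounded for the norm $|\cdot|_0$. Moreover,
\begin{equation}\label{bil}
|Q^\pm(F,G)|_{-1}\le C\big(|F|_0|G|_1+|F|_1|G|_0\big).
\end{equation}
Both statements remain true if $\mu$ is replaced by $M$ in the norms.
\end{lemma}

Now let $U(t,x)$ be a tame family with values in $\cV$. We call $F(t,x,v)$ \emph{$M$-tame} if, for every $q<1$ and every $\alpha$, there is $C$ such that $|\pa^\alpha F|\le\sigma^{-C}M^q$. This class contains $M$. It is stable under $D$, under $Q$, and under multiplication by tame functions of $(t,x)$ or by polynomials in $v$.

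\begin{lemma}\label{inv}
If $H$ is $M$-tame with vanishing moments, then $\cL_UF=H$ has an $M$-tame solution with vanishing moments.
\end{lemma}

\section{Smoothing of the fronts}

\subsection{Profile equations}
Fix one front, drop the index $j$, and let $t\in[\sigma,T]$. Put $e=\nabla d$. In the tube we use the coordinates $n=d(t,x)$ and $y=x-ne\in\Sigma(t)$. Differentiating $|\nabla d|^2=1$ shows that $e$ and $\pa_td$ do not depend on $n$. Hence
\[
\cE(W)=N(W)\pa_nW+\cT(W,n)W,
\]
where, with $A^0=I$ and $\pa_0=\pa_t$,
\[
N(W)=(\pa_td)I+A(W,e),\qquad \cT(W,n)=\sum_{i=0}^3A^i(W)Z_i(n).
\]
The $Z_i(n)$ are vector fields tangent to $\Sigma$, with bounded and tame coefficients, and $Z_i(0)=\pa_i-(\pa_id)\,e\cdot\nabla$. A function on $\Sigma$ is called tame if its extension constant in $n$ is tame.

Set $W_0=U|_\Sigma$, $N_0=N(W_0)$ and $\cT_0=\cT(W_0,0)$. We write $N'$ and $\cT'$ for the derivatives in $W$, and $\cT_n$ for the derivative in $n$, all taken at $(W_0,0)$.

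Let $\Pi$ be the spectral projector of $A(W_0,e)$ for the eigenvalue $\lambda$. By (H2), its range is $\ker N_0$. By constant multiplicity, $N_0$ has a tame inverse $N_0^{-1}$ on $\ker\Pi$. Differentiate the identity $A\Pi=\lambda\Pi$ in $(U,\zeta)$ and multiply on the left by $\Pi$. This gives Lax's identities \cite{La}:
\begin{equation}\label{lax}
\Pi A^j\Pi=\lambda_{\zeta_j}\Pi,\qquad \Pi(N'V)\Pi=(\gamma\cdot V)\Pi,\qquad \gamma:=\nabla_U\lambda(W_0,e).
\end{equation}
The field $X=Z_0(0)+\sum_j\lambda_{\zeta_j}Z_j(0)$ is tangent to $\Sigma$. Since $\lambda_\zeta\cdot e=\lambda=-\pa_td$, it equals $\pa_t+\lambda_\zeta\cdot\nabla$. By (H3), its derivatives along $\Sigma(t)$ are $O(1/t)$, so Lemma \ref{ode} applies to its flow. If $b=\Pi b$, then
\begin{equation}\label{tr}
\Pi\cT_0b=\Pi Xb+B_0b,\qquad Xb=\Pi Xb+(X\Pi)b,
\end{equation}
where $B_0=\sum_i\Pi A^i(Z_i(0)\Pi)$ and $|B_0|+|X\Pi|\le C/t$.

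We look for a layer of the form
\begin{equation}\label{ans}
W^\delta=W_0(t,y)+\sum_{k=1}^3\delta^kW_k(t,y,\xi),\qquad \xi=n/\delta .
\end{equation}
Then $\cE(W^\delta)=\Phi(\delta)$, where, at fixed $(t,y,\xi)$,
\[
\Phi(\delta)=N(W^\delta)\big(\pa_\xi W_1+\delta\pa_\xi W_2+\delta^2\pa_\xi W_3\big)+\cT(W^\delta,\delta\xi)W^\delta .
\]
The first three Taylor coefficients of $\Phi$ at $\delta=0$ vanish if
\begin{equation}\label{prof}
N_0\pa_\xi W_{k+1}+\cG_k=0,\qquad k=0,1,2 .
\end{equation}
Here $\cG_0=\cT_0W_0$, and
\begin{align*}
\cG_1&=(N'W_1)\pa_\xi W_1+\cT_0W_1+(\cT'W_1)W_0+\xi\cT_nW_0,\\
\cG_2&=(N'W_1)\pa_\xi W_2+(N'W_2)\pa_\xi W_1+\cT_0W_2+(\cT'W_2)W_0+\mathcal H .
\end{align*}
The term $\mathcal H$ is a polynomial in $\xi$, $W_1$ and the first derivatives of $W_1$, with tame coefficients.

Let $U^\pm$ be the restriction of $U$ to $\pm n\ge0$, and put
\[
W_k^\pm=\frac{\xi^k}{k!}\,\pa_n^kU^\pm\big|_{n=0}.
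\]
Since $\cE(U^\pm)=0$, each of the two families $W_k^\pm$ solves \eqref{prof}. These are polynomial identities in $\xi$, so they hold for all $\xi\in\R$. We denote the corresponding $\cG_k$ by $\cG_k^\pm$.

\subsection{Construction of the profiles}

\begin{lemma}\label{layer}
There are $L_1\in[1,\sigma^{-C}]$ and smooth solutions $W_1,W_2,W_3$ of \eqref{prof} on $\Sigma\times\R$, for $t\in[\sigma,T]$, with the following properties.
\begin{enumerate}
\item[(i)] For $\pm\xi\ge L_1$, one has $W_1=W_1^\pm$ and $W_2=W_2^\pm$, and $W_3-W_3^\pm$ is independent of $\xi$.
\item[(ii)] The $W_k$ are tame on $|\xi|\le2L_1$, and $|\pa_\xi W_1|\le C/t$ everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The first profile.} On $\Sigma$, put
\[
p=\pa_nU^-,\qquad \kappa=\pa_nU^+-\pa_nU^-,\qquad \beta_\pm=\gamma\cdot\pa_nU^\pm .
\]
All these quantities are $O(1/t)$. Subtracting the two versions of \eqref{prof} with $k=0$ gives $\Pi\kappa=\kappa$. Therefore
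\[
W_1=\xi p+a\kappa
\]
solves \eqref{prof} with $k=0$, for any scalar function $a(t,y,\xi)$.

The equation with $k=1$ requires $\Pi\cG_1=0$. Subtracting $\Pi\cG_1^-=0$ and using \eqref{lax}, we find
\[
\Pi\cG_1=\big\{Xa+(\beta_-(\xi-a)+\beta_+a)\pa_\xi a\big\}\kappa+a\,\Pi\big\{\cT_0\kappa+(N'\kappa)p+(\cT'\kappa)W_0\big\}.
\]
This vanishes for $a=\xi$, which corresponds to $W_1^+$. Hence the last term equals $-\beta_+a\kappa$. It is therefore enough to solve
\begin{equation}\label{bur}
Xa+\big(\beta_-(\xi-a)+\beta_+a\big)\pa_\xi a=\beta_+a .
\end{equation}
Along the characteristics of \eqref{bur}, $a'=\beta_+a$ and $(\xi-a)'=\beta_-(\xi-a)$. Let $J_\pm=\exp\int_\sigma^t\beta_\pm$, the integral being taken along the integral curve of $X$. Then $\sigma^C\le J_\pm\le\sigma^{-C}$. The solution with initial value $a=\psi(\xi)$ is given parametrically by
\begin{equation}\label{char}
a=J_+\psi(z),\qquad \xi=J_-\big(z-\psi(z)\big)+J_+\psi(z),\qquad z\in\R .
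\end{equation}

We now choose $\psi$. Fix a smooth $\psi_0$ with $0\le\psi_0'\le1$, such that $\psi_0=0$ for $z\le-1$ and $\psi_0=z$ for $z\ge1$. Fix $\chi_0\in C_c^\infty(-1,1)$ with integral one. With $z_+=\max(z,0)$, set
\[
\psi(z)=\psi_0(z)-\frac1L\chi_0\Big(\frac zL\Big)\int_\R(\psi_0-z_+)\,dz .
\]
Then $\psi=z_+$ for $|z|\ge L$, and $\int_{-L}^L\psi\,dz=L^2/2$. Since $|\psi'-\psi_0'|\le CL^{-2}$, we can choose $L=\sigma^{-C}$ so that
\[
|\psi'-\psi_0'|\max(J_-,J_+)\le\tfrac12\min(J_-,J_+)\quad\text{everywhere}.
\]
Put $J_0=(1-\psi_0')J_-+\psi_0'J_+$, so that $J_0\ge\min(J_-,J_+)$. Then
\[
\pa_z\xi=(1-\psi')J_-+\psi'J_+\ge\tfrac12J_0,\qquad |\pa_za|\le\tfrac32J_0 .
\]
Thus \eqref{char} defines a smooth function $a$ up to time $T$, with $|\pa_\xi a|\le3$. This gives $|\pa_\xi W_1|\le C/t$. Also, $a=0$ for $z\le-L$ and $a=\xi$ for $z\ge L$.

Take $L_1=L\sup\max(J_-,J_+)$. By Lemma \ref{ode} and the lower bound on $\pa_z\xi$, the passage between $(t,y,\xi)$ and characteristic coordinates preserves tameness on $|\xi|\le2L_1$. In particular $a$ is tame there.

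Finally, integrating over the range $|z|\le L$ gives
\[
\int a\,d\xi=J_+J_-\Big(\int_{-L}^L\psi\,dz-\frac{L^2}2\Big)+\frac{J_+^2L^2}2=\frac{J_+^2L^2}2=\int\xi_+\,d\xi .
\]
The zero mass condition therefore holds at every point of $\Sigma$:
\begin{equation}\label{mass}
\int_\R(a-\xi_+)\,d\xi=0 .
\end{equation}

\emph{Step 2. The non-characteristic part of $W_2$.} Since $\Pi\cG_1=0$, equation \eqref{prof} with $k=1$ holds if $(I-\Pi)W_2$ equals
\[
V:=(I-\Pi)W_2^--N_0^{-1}\int_{-\infty}^\xi(\cG_1-\cG_1^-)\,d\xi' .
\]
Clearly $V=(I-\Pi)W_2^-$ for $z\le-L$. We claim that
\begin{equation}\label{match}
V=(I-\Pi)W_2^+\qquad\text{for }z\ge L .
\end{equation}
Let a hat denote the function equal to its $\pm$ version for $\pm\xi>0$. Thus $\widehat W_1=\xi p+\xi_+\kappa$. The function $\widehat W_2$ is continuous, and $N_0\pa_\xi\widehat W_2=-\widehat\cG_1$ for $\xi\ne0$. Hence
\[
V=(I-\Pi)\widehat W_2-N_0^{-1}\int_{-\infty}^\xi(\cG_1-\widehat\cG_1)\,d\xi' .
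\]
Put $\tilde a=a-\xi_+$. This function is Lipschitz and is supported in $|z|\le L$. Expanding $\cG_1$, we get
\begin{align*}
\cG_1-\widehat\cG_1={}&\cT_0(\tilde a\kappa)+\tilde a\big\{(\cT'\kappa)W_0+(N'\kappa)p\big\}\\
&+\xi\,\pa_\xi\tilde a\,(N'p)\kappa+\tfrac12\pa_\xi(a^2-\xi_+^2)\,(N'\kappa)\kappa .
\end{align*}
The operator $\cT_0$ commutes with integration in $\xi$, and $\int\xi\pa_\xi\tilde a\,d\xi=-\int\tilde a\,d\xi$. By \eqref{mass}, the first three terms have integral zero. The last term is the derivative of a compactly supported function. This proves \eqref{match}.

\emph{Step 3. The characteristic part of $W_2$.} Write $W_2=V+b$ with $b=\Pi b$. By \eqref{lax} and \eqref{tr}, the condition $\Pi\cG_2=0$ becomes
\begin{equation}\label{beq}
Xb+(\gamma\cdot W_1)\pa_\xi b=(X\Pi)b-B_1b+f,
\end{equation}
where
\[
B_1b=B_0b+\Pi\big\{(N'b)\pa_\xi W_1+(\cT'b)W_0\big\},\qquad f=-\Pi\cG_2\big|_{W_2=V}.
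\]
Since $\gamma\cdot W_1=\beta_-(\xi-a)+\beta_+a$, this is a linear ODE along the curves \eqref{char}. Its matrix is $O(1/t)$ by Step 1. It preserves the constraint $b=\Pi b$: because $\Pi(X\Pi)\Pi=0$, the component $(I-\Pi)b$ satisfies a homogeneous linear equation.

We solve \eqref{beq} with
\[
b=\Pi\big\{(1-\psi_0')W_2^-+\psi_0'W_2^+\big\}\qquad\text{at }t=\sigma .
\]
The solution is tame on $|\xi|\le2L_1$ by Lemma \ref{ode}. For $\pm z\ge L$ we have $W_1=W_1^\pm$ and $V=(I-\Pi)W_2^\pm$. In those regions $\Pi W_2^\pm$ solves the same ODE with the same data, so $W_2=W_2^\pm$ there.

\emph{Step 4. The third profile.} Since $\Pi\cG_2=0$, we may define
\begin{align*}
W_3={}&\Pi\big\{(1-\psi_0'(z))W_3^-+\psi_0'(z)W_3^+\big\}\\
&+(I-\Pi)W_3^--N_0^{-1}\int_{-\infty}^\xi(\cG_2-\cG_2^-)\,d\xi' .
\end{align*}
This solves \eqref{prof} with $k=2$ and is tame on $|\xi|\le2L_1$. For $\pm z\ge L$ we have $\cG_2=\cG_2^\pm$, and hence $\pa_\xi(W_3-W_3^\pm)=0$.
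\end{proof}

\subsection{Proof of Theorem \ref{thmE}}
Let $\delta=\sigma^m$ and $\ell=\delta^{3/4}$, where $m$ is large and will be fixed at the end. The exponents in the factors $\sigma^{-C}$ below do not depend on $m$, until $m$ is fixed. We may therefore assume that $\delta L_1\le\ell$, that $2\ell\le\sigma/(2K)$, and that the finitely many quantities $\sigma^{-C}\ell$ which occur are small.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Let $W_j^\delta$ be the layer \eqref{ans} of the $j$-th front, and set
\[
U^a=U+\sum_{j=1}^J\chi(d_j/\ell)\,(W_j^\delta-U).
\]
This function is smooth on $[\sigma,T]\times\R^3$. We claim that
\begin{gather}
|U^a-U|\le\sigma^{-C}\ell,\qquad |\pa U^a|\le C/t,\qquad |\pa^\alpha U^a|\le\sigma^{-C_\alpha}\delta^{-|\alpha|},\label{Ua}\\
\|\cE(U^a)(t)\|_{L^2_{ul}}\le\sigma^{-C}\delta^{21/8}.\label{res}
\end{gather}

By Lemma \ref{layer}, the function $\pa_\xi^iW_k$ and its derivatives in $(t,y)$ are bounded by $\sigma^{-C}\langle\xi\rangle^{\max(k-i,0)}$. This gives the first and third bounds in \eqref{Ua}.

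Consider the region $|n|\le\ell$. There
\[
\pa_iU^a=(\pa_id)\,\pa_\xi W_1+Z_i(n)W_0+O(\sigma^{-C}\ell)=O(1/t).
\]
Each derivative of $\Phi$ in $\delta$ costs at most one factor $\langle\xi\rangle$. Thus $|\Phi'''|\le\sigma^{-C}\langle\xi\rangle^3$ on $[0,\delta]$. Taylor's formula and \eqref{prof} now give $|\cE(U^a)|\le\sigma^{-C}\ell^3$.

Consider next the region $\ell\le|n|\le2\ell$. By Lemma \ref{layer}(i), the difference $W^\delta-U$ is a fourth order Taylor remainder in $n$, plus $\delta^3$ times a tame function of $(t,y)$. Since $\delta^3=\ell^4$, we obtain
\[
|U^a-U|\le\sigma^{-C}\ell^4,\qquad |\pa(U^a-U)|\le\sigma^{-C}\ell^3 .
\]
As $\cE(U)=0$, it follows again that $|\pa U^a|\le C/t$ and $|\cE(U^a)|\le\sigma^{-C}\ell^3$.

Outside these regions, $\cE(U^a)=0$. The principal curvatures of $\Sigma(t)$ are at most $K/t$. Comparing with the tube of half-width $\sigma/(2K)$, we see that $\{|n|\le2\ell\}$ has measure at most $C\ell/\sigma$ in each unit cube. Since $\ell^{7/2}=\delta^{21/8}$, this proves \eqref{res}.

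Let $U^\sigma$ be the smooth solution of \eqref{E} with $U^\sigma(\sigma)=U^a(\sigma)$, and let $w=U^\sigma-U^a$. Fix $c_0>0$ so small that $|w|\le c_0$ implies $U^\sigma\in\cV$. Consider an interval $[\sigma,T']$ on which $\|w\|_{W^{1,\infty}_x}\le c_0$. On it, $|\pa U^\sigma|\le C/t$ and
\[
\pa_tw+\sum_jA^j(U^\sigma)\pa_jw+\sum_j\big(A^j(U^\sigma)-A^j(U^a)\big)\pa_jU^a=-\cE(U^a).
\]
The second sum has the form $Bw$ with $|B|\le C/t$. Lemma \ref{hyp}, together with \eqref{Ua} and \eqref{res}, gives
\begin{equation}\label{w}
\|w\|_{L^2_{ul}}\le\sigma^{-C}\delta^{21/8},\qquad \|U^\sigma\|_{H^s_{ul}}+\|w\|_{H^s_{ul}}\le\sigma^{-C_s}\delta^{-s}.
\end{equation}
On a unit cube, for $s\ge3$,
\[
\|w\|_{W^{1,\infty}}\le C\|w\|_{L^2}^{1-5/(2s)}\|w\|_{H^s}^{5/(2s)} .
\]
We take $s=105$. Since $\frac{21}8\cdot\frac{41}{42}-\frac52=\frac1{16}$, this yields
\[
\|w\|_{W^{1,\infty}_x}\le\sigma^{-C}\delta^{1/16}.
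\]
Now fix $m$ so large that this bound, and the first bound in \eqref{Ua}, are at most $\sigma/2$. For $\sigma<c_0$ the assumption on $w$ is strictly improved, so $U^\sigma$ extends to time $T$. The bounds \eqref{Us} follow from \eqref{w}, the Sobolev inequality and the equation. \qed

\section{Proof of the main theorem}

In this section $\sigma=\ep^\eta$, $t\in[\sigma,T]$, $M=M_{U^\sigma}$ and $\cL=\cL_{U^\sigma}$. Only finitely many factors $\sigma^{-C}$ occur, and their exponents do not depend on $\eta$. We choose $\eta\in(0,1/2)$ so small that all of them are at most $\ep^{-1/4}$, and then take $\ep$ small.

For $s\in\{0,1,2\}$, let $\|R\|^2_{s,k,\Omega}=\sum_{|\alpha|\le s}\int_\Omega|\pa_x^\alpha R|_k^2\,dx$. We use the norms
\begin{align}
\|R_{\rm in}\|_s&=\sup_\Omega\|R_{\rm in}\|_{s,0,\Omega},\label{in}\\
\|R\|_{Y^s}^2&=\sup_\Omega\Big(\sup_t\|R\|_{s,0,\Omega}^2+\int_\sigma^T\|R\|_{s,1,\Omega}^2\,dt\Big),\nonumber\\
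\|H\|_{Y_*^s}^2&=\sup_\Omega\int_\sigma^T\|H\|_{s,-1,\Omega}^2\,dt .\nonumber
\end{align}
The norm meant in Theorem \ref{thmB} is \eqref{in} with $s=2$. By \eqref{bil} and the product rules in $H^2(\Omega)$,
\begin{equation}\label{alg}
\|Q^\pm(R,R')\|_{Y^s_*}+\|Q^\pm(R',R)\|_{Y^s_*}\le C\|R\|_{Y^2}\|R'\|_{Y^s},\qquad s=0,2 .
\end{equation}

\subsection{The Hilbert terms}
We solve \eqref{H} for $0\le k\le17$, with $F_0=M$. For $k\ge1$, write
\[
F_k=\pa_UM\cdot U_k+F_k^\perp,
\]
where $F_k^\perp$ has vanishing moments. Suppose that $F_0,\dots,F_{k-1}$ are $M$-tame and that $DF_{k-1}$ has vanishing moments. For $k=1$ this holds because $\cE(U^\sigma)=0$. Lemma \ref{inv} then gives an $M$-tame $F_k^\perp$.

Let $f^0(U)=\int\Psi M_U\,dv$ and $f^j(U)=\int v_j\Psi M_U\,dv$. The moments of $DF_k$ vanish if
\[
\sum_{i=0}^3\pa_i\big(\pa_Uf^i(U^\sigma)\,U_k\big)=-\operatorname{div}\int\Psi\otimes v\,F_k^\perp\,dv .
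\]
Since $A^j=(\pa_Uf^0)^{-1}\pa_Uf^j$, this system has the form of Lemma \ref{hyp}(i), with $|B|\le C|\pa U^\sigma|\le C/t$. Its solution with $U_k(\sigma)=0$ is tame. By induction, $F_1,\dots,F_{18}$ are $M$-tame. Put
\[
G=\sum_{k=1}^{18}\ep^kF_k,\qquad F^a=M+G,\qquad \mathfrak r=DF^a-\ep^{-1}Q(F^a,F^a).
\]
By \eqref{H},
\[
\mathfrak r=\ep^{18}DF_{18}-\sum_{i+j\ge19,\ i,j\le18}\ep^{i+j-1}Q(F_i,F_j).
\]

We fix two parameters, depending only on $\cV$, before $\eta$ is chosen. First take $\Lambda_0$ so large that, for small $\ep$,
\[
\int_{|v|^2>\Lambda_0|\log\ep|}M^{1/2}\,dv\le\ep^{36}.
\]
Then take $q\in[3/4,1)$ so that $M^{1-q}\ge\ep^{1/2}$ for $|v|^2\le\Lambda_0|\log\ep|$. The choice of $\eta$ gives
\begin{equation}\label{G}
|\pa_x^\alpha G|\le\ep^{3/4}M^q\quad(|\alpha|\le2),\qquad \|\mathfrak r\|_{Y^2_*}\le\ep^{17}.
\end{equation}
Define the initial datum
\[
F_{\rm in}=\big(M+\mathbf 1_{\{|v|^2\le\Lambda_0|\log\ep|\}}G\big)\big|_{t=\sigma}.
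\]
On the support of the indicator we have $|G|\le\ep^{1/4}M$. Also $M^{2q}/\mu\le CM^{1/2}$. Hence
\begin{equation}\label{data}
F_{\rm in}\ge0,\qquad \|F_{\rm in}-F^a(\sigma)\|_2\le\ep^{17}.
\end{equation}

\subsection{Localized linear estimate}

\begin{lemma}\label{lin}
The problem
\begin{equation}\label{R}
DR+\ep^{-1}\cL R=\ep^{-1}Q_s(G,R)+H,\qquad R(\sigma)=R_{\rm in},
\end{equation}
has a unique solution in $Y^2$, and
\[
\|R\|_{Y^2}\le C\ep^{-7}\big(\|R_{\rm in}\|_2+\|H\|_{Y^2_*}\big).
\]
\end{lemma}

\begin{proof}
Following Caflisch \cite{Ca}, write $R=R_1+R_2$ with $R_1=\sqrt M\,g$ and $R_2=\sqrt\mu\,h$. Let $\chi_\Lambda$ be the indicator of $\{|v|\le\Lambda\}$. We impose
\begin{align}
\sqrt M\,Dg+\ep^{-1}\cL R_1&=\ep^{-1}Q_s(G,R_1)+\ep^{-1}\chi_\Lambda\cK R_2,\label{g}\\
DR_2+\ep^{-1}\nu R_2&=\ep^{-1}(1-\chi_\Lambda)\cK R_2+\ep^{-1}Q_s(G,R_2)-gD\sqrt M+H,\label{h}
\end{align}
with $g(\sigma)=0$ and $R_2(\sigma)=R_{\rm in}$. The sum of the two equations is \eqref{R}.

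Write $\|g\|^2=\iint\varphi g^2$, $\|g\|_+^2=\iint\varphi\jv g^2$ and $\|H\|_-^2=\int\varphi|H|_{-1}^2\,dx$. Apart from $D+\nu/\ep$ and the source, each term of the system is either a bounded operator or, by \eqref{bil} and \eqref{G}, has a form bounded by $C\ep^{-1/4}\|\cdot\|_+^2$. Terms of the second kind are dominated by $\nu/\ep$. Picard iteration around $D+\nu/\ep$ therefore solves \eqref{g}--\eqref{h} in these weighted spaces. The same observation gives uniqueness for \eqref{R}.

Test \eqref{g} with $\varphi g/\sqrt M$. The function $Q_s(G,R_1)$ has vanishing moments, so it pairs only with $g^\perp=(I-\bP)g$. By \eqref{gap}, Lemma \ref{coll} and \eqref{G},
\[
\frac d{dt}\|g\|^2+\frac c\ep\|g^\perp\|_+^2\le C\|g\|_+^2+C\ep^{-1/4}\|g\|_+\|g^\perp\|_++\frac{C_\Lambda}\ep\|h\|\,\|g\| .
\]
The first term on the right comes from $v\cdot\nabla\varphi$. Since $\|g\|_+\le C\|g\|+\|g^\perp\|_+$, we obtain
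\begin{equation}\label{ge}
\frac d{dt}\|g\|^2\le C\|g\|^2+\frac{C_\Lambda}\ep\|h\|\,\|g\| .
\end{equation}

Next test \eqref{h} with $\varphi R_2/\mu$. Because $\theta_*>\max_\cV\theta$,
\[
|D\sqrt M|\le Ct^{-1}\jv^3\sqrt M\le Ct^{-1}\sqrt\mu .
\]
Lemma \ref{coll} then gives
\[
\frac d{dt}\|h\|^2+\frac c\ep\|h\|_+^2\le C\Big(\ep^{-1/4}+\frac1{\ep\sqrt\Lambda}\Big)\|h\|_+^2+\frac Ct\|g\|\,\|h\|+C\|H\|_-\|h\|_+ .
\]
Fixing $\Lambda$ large, we get
\begin{equation}\label{he}
\frac d{dt}\|h\|^2+\frac c\ep\|h\|_+^2\le\frac{C\ep}{t^2}\|g\|^2+C\ep\|H\|_-^2 .
\end{equation}

Set $E=\|g\|^2+t\ep^{-1}\|h\|^2$. We have
\[
\frac C\ep\|h\|\,\|g\|\le\frac{ct}{4\ep^2}\|h\|^2+\frac{C'}t\|g\|^2,\qquad \frac1\ep\le\frac{ct}{4\ep^2},
\]
the second inequality because $t\ge\ep^\eta$. Hence \eqref{ge} and \eqref{he} imply
\[
\frac{dE}{dt}+\frac{ct}{2\ep^2}\|h\|_+^2\le\frac CtE+C\|H\|_-^2 .
\]
Gronwall's inequality loses a factor $\sigma^{-C}\le\ep^{-1/4}$. Note that $\jv M\le C\mu$ and $t/\ep\ge1$. Taking the supremum over the centre of $\varphi$, we conclude that
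\begin{equation}\label{Y0}
\|R\|_{Y^0}\le C\ep^{-1}\big(\|R_{\rm in}\|_0+\|H\|_{Y_*^0}\big).
\end{equation}

For $1\le|\alpha|\le2$, difference quotients show that $\pa_x^\alpha R$ solves \eqref{R} with the source
\[
\pa_x^\alpha H+\ep^{-1}\sum_{0<\beta\le\alpha}\binom\alpha\beta Q_s\big(\pa_x^\beta F^a,\pa_x^{\alpha-\beta}R\big).
\]
By \eqref{bil}, the second term is bounded in $Y^0_*$ by $C\ep^{-2}\|R\|_{Y^{|\alpha|-1}}$. Applying \eqref{Y0} twice more gives the factor $\ep^{-4}$ in $Y^1$ and the factor $\ep^{-7}$ in $Y^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Take any datum $F(\sigma)\ge0$ with $\|F(\sigma)-F_{\rm in}\|_2\le\ep^{17}$. By \eqref{data}, $F_{\rm in}$ itself is such a datum. The function $F=F^a+R$ solves \eqref{B} exactly when $R$ solves \eqref{R} with
\[
H=\ep^{-1}Q(R,R)-\mathfrak r,\qquad R_{\rm in}=F(\sigma)-F^a(\sigma).
\]
Consider the corresponding fixed point map on the ball $\|R\|_{Y^2}\le\ep^9$. By Lemma \ref{lin}, \eqref{alg}, \eqref{G} and \eqref{data}, its values have norm at most
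\[
C\ep^{-7}(\ep^{17}+\ep^{-1}\ep^{18})\le\ep^9,
\]
and its Lipschitz constant is at most $C\ep^{-8}\ep^9$. It therefore has a unique fixed point in the ball. The Sobolev inequality and \eqref{G} give
\begin{equation}\label{close}
\sup_{t,x}|F-M|_0\le C\ep^{3/4}.
\end{equation}

We next show that $F\ge0$. Put $F_-=\max(-F,0)$, and write $Q^-(F,F)=\nu_FF$. By \eqref{close}, $\nu_F\ge c\jv$. The equation implies
\[
DF_-+\ep^{-1}\nu_FF_-\le\ep^{-1}Q_s^+\big(M+|G|+|R|,\,F_-\big).
\]
Test this inequality with $\varphi F_-/\mu$, on a time interval $I$ of length $\tau$ at whose initial point $F_-=0$. The term with $M$ is $\cK_+F_-$, which is bounded by Lemma \ref{coll}. The term with $G$, and the term from $\nabla\varphi$, are absorbed by $\nu_F/\ep$. For the term with $R$ we use \eqref{alg} with $s=0$; that bound involves only $\sup_{x\in\Omega}|R|_k$, so it also applies to $|R|$. We obtain
\[
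\|F_-\|^2_{Y^0(I)}\le C\big(\tau/\ep+\ep^8\big)\|F_-\|^2_{Y^0(I)} .
\]
With $\tau=c\ep$ this forces $F_-=0$ on $I$. Iterating, we get $F\ge0$ on $[\sigma,T]$.

Finally, set $F^\ep(t)=F(t+\sigma)$, which is defined on $[0,T_1]$ for small $\ep$. The map $U\mapsto M_U$ is Lipschitz from $\cV$ into the norm $|\cdot|_0$. Hence \eqref{Us} and \eqref{close} give
\[
\sup_x\big|F^\ep(t,x,\cdot)-M_{U(t+\sigma,x)}\big|_0\le C\sigma,\qquad 0\le t\le T_1 .
\]
At $t=0$ this is the stated bound on the initial value. For $t>0$, (H3) gives
\[
|U(t+\sigma,x)-U(t,x)|\le\min\Big(C,\frac{K\sigma}t\Big)\le\frac{C\sigma}{t+\sigma}.
\]
Since $\sigma=\ep^\eta$, this proves \eqref{rate}. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{ode}]
A derivative of order $k\ge1$ of the flow in the initial point solves a linear ODE whose matrix is the gradient of the field, hence $O(1/t)$. Its source is a polynomial in lower order derivatives, with tame coefficients. Gronwall's inequality and induction on $k$ bound these derivatives, and the equation then bounds the time derivatives. The inverse flow is obtained by solving backward. The same induction applies to $b$.
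\end{proof}

\begin{proof}[Proof of Lemma \ref{hyp}]
Testing the equation with $\varphi S(U)w$ gives
\[
\frac d{dt}\int\varphi\,Sw\cdot w\,dx\le\frac Ct\int\varphi\,Sw\cdot w\,dx+C\int\varphi|f|^2dx,
\]
which proves the $L^2$ bound. The spatial derivatives of $w$ of order $k$ together solve a system of the same form. Indeed, the top order commutators have coefficients $O(|\pa U|)$, and the other terms are tame by induction. The Sobolev inequality and the equation complete the proof of (i).

For (ii), use Moser's commutator estimate on each cube. For $|\alpha|\le s$,
\[
\big\|[\pa_x^\alpha,A^j(U)]\pa_jU\big\|_{L^2(\Omega)}\le C_s\big(1+\|\nabla U\|_{L^\infty}\big)\|U\|_{H^s(\Omega)} .
\]
Summing over a partition into cubes with the weight $\varphi$, we see that the weighted $H^s$ energy grows at a rate at most $C_s/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coll}]
Let $|\vartheta|\le\vartheta_0<1$. Apply the inequality $2|ab|\le a^2+b^2$ with $a=r$ and $b=(|\bar v|^2-|\bar w|^2)/r$. Then \eqref{ker} gives
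\begin{equation}\label{kw}
k_\pm(v,w)\exp\Big(\frac\vartheta4(|\bar v|^2-|\bar w|^2)+C_0r\Big)\le Cr^{-1}e^{-cr^2}
\end{equation}
for any fixed $C_0$. The function $\log\sqrt{M/\mu}$ equals $-(1-\theta/\theta_*)|\bar v|^2/4$ plus an affine function of $\bar v$ with bounded coefficients. So \eqref{kw} bounds the kernel of $\mu^{-1/2}\cK_\pm\mu^{1/2}$, and Schur's test applies. The case $\vartheta=0$ gives the statement for the weight $M$.

For \eqref{bil}, write $F=\sqrt\mu f$ and $G=\sqrt\mu g$. Since $\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$, the Cauchy--Schwarz inequality gives
\[
\frac{|Q^+(F,G)|^2}{\mu}\le C\jv\iint|(v-v_*)\cdot\omega|\,f(v_*')^2g(v')^2\,d\omega\,dv_* .
\]
Divide by $\jv$, integrate in $v$, and change from post-collisional to pre-collisional variables. The result follows from $|v-v_*|\le\jv+\langle v_*\rangle$. The same argument works for $Q^-$ and for the weight $M$.
\end{proof}

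\begin{proof}[Proof of Lemma \ref{inv}]
Fix $U_*\in\cV$ and $q\in(1/2,1)$. For $j=0,1$, let $\mathcal X_j$ be the Banach space with norm $\sup_v\jv^jM_{U_*}^{-q}|F|$. Set
\[
\mathcal A_UF=\cL_UF+\sqrt{M_U}\,\bP\big(F/\sqrt{M_U}\big).
\]
Since $\langle v'\rangle\langle v_*'\rangle\ge\jv$, the operator $Q$ is bounded from $\mathcal X_1\times\mathcal X_1$ to $\mathcal X_0$. Near $U_*$, the map $U\mapsto M_U$ is smooth with values in $\mathcal X_1$. Hence $\mathcal A_U:\mathcal X_1\to\mathcal X_0$ depends smoothly on $U$ in the operator norm.

We show that $\mathcal A_{U_*}$ is invertible. Write $M=M_{U_*}$ and let $H\in\mathcal X_0$. By \eqref{gap} and the Lax--Milgram theorem, $\mathcal A_{U_*}F=H$ has a unique solution $F=\sqrt Mf$ with $\jv^{1/2}f\in L^2$. It satisfies
\[
\nu f=\int(k_+-k_-)(v,w)f(w)\,dw-\bP f+H/\sqrt M .
\]
The kernels are bounded in $L^2_w$ uniformly in $v$, so $f\in L^\infty$. Put $\varpi=M^{1/2-q}$ and $\varpi_l=\min(\varpi,l)$. Then
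\[
\frac{\varpi_l(v)}{\varpi_l(w)}\le\max\Big(1,\frac{\varpi(v)}{\varpi(w)}\Big).
\]
Using \eqref{kw} with $\vartheta=0$ and $\vartheta=2q-1$, we get
\[
\nu\varpi_l|f|\le C_1\|\varpi_lf\|_{L^\infty}+C\|H\|_{\mathcal X_0},
\]
with constants independent of $l$. On the set $\{\nu\ge2C_1\}$ the first term can be absorbed. The complement is bounded, and there we use the bound on $\|f\|_{L^\infty}$. Letting $l\to\infty$ gives $\varpi f\in L^\infty$. The same inequality then gives $\|F\|_{\mathcal X_1}\le C\|H\|_{\mathcal X_0}$.

It follows that $\mathcal A_U^{-1}$ exists and is smooth for $U$ near $U_*$. If $H$ has vanishing moments, then so does $F=\mathcal A_U^{-1}H$, and $\cL_UF=H$. Given $q'<q<q''<1$, we have $cM_U^{q''}\le M_{U_*}^q\le CM_U^{q'}$ for $U$ close to $U_*$. Cover $\cV$ by finitely many such neighborhoods. The chain rule gives $|\pa^\alpha F|\le\sigma^{-C}M_U^{q'}$, and $q'<1$ is arbitrary.
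\end{proof}

\end{document}
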